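\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}

\begin{document}
\title{An Explicit Thue--Siegel Principle Uniform in the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit Thue--Siegel principle without exponential loss in the degree $d$. For the zero near $a$ of $(t-a)Q(t)+P(t)$ it lowers the known exponents, admits parameters $a$ of polynomial size in $d$, and gives a constant of the optimal shape $|a|^{O(d)}$. For much larger $a$ we reach the exponent $2+\epsilon$, again with explicit constants. We deduce bounds for Thue equations and confirm a prediction of Dill on the solutions of a two-parameter equation.
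\end{abstract}

\subjclass[2020]{Primary 11J68; Secondary 11D41, 11D59, 11J82}
\keywords{Effective irrationality measures, Thue--Siegel method, interpolation determinants, Thue equations}

\maketitle

\section{Introduction}

For a real algebraic number $\theta$ of degree $d\geq3$ one seeks inequalities
\[\left|\theta-\frac pq\right|\geq\frac1{Cq^{\kappa}},\]
valid for all integers $p$ and $q\geq1$. Liouville's argument gives $\kappa=d$ with an explicit $C$. Thue, Siegel, Dyson and finally Roth \cite{R} brought $\kappa$ down to any number above $2$, by proofs which do not compute $C$. Linear forms in logarithms give a computable $C$ for some $\kappa$ slightly below $d$ \cite{F}.

The Thue--Siegel method becomes effective once a single exceptionally good approximation is known. The standard example is the zero $\xi$ near the integer $a$ of
\begin{equation}\label{eq:tri}
t^d-at^{d-1}+1.
\end{equation}
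For large $d$ and $a\geq a_0(d)$, Bombieri obtained the exponents $39.2574$ in \cite{B82} and $13.209446$ in \cite{B87}. Dill \cite{D} proved a completely explicit form of the principle and deduced from it that
\begin{equation}\label{eq:dill}
\left|\xi-\frac pq\right|\geq\frac1{2^{84d^2}|a|^{28d^2}q^{22.99}}\qquad(d\geq23,\ |a|\geq2^{1196d}).
\end{equation}
He treated the families $(t-a)Q(t)+P(t)$ in the same way, with an exponent tending to $21.27\ldots$.

Effective exponents close to $2$ are classical for roots of rationals near $1$ \cite{BM} and for certain cubic numbers \cite{BPV}. Chudnovsky \cite{C83} announced them for values of general algebraic functions. We know of no complete published proof; see \cite{FR} for the difficulty with his zero estimate in the parallel case of $E$-functions. Amoroso, Masser and Zannier \cite{AMZ} obtain bounds polynomial in the parameter for fixed families with enough functional units, with the optimal exponent in a cubic case. Very recently the $abc$ conjecture in bounded degree and an effective Vojta inequality have been announced; see \cite[\S\S1.1--1.2]{C26}. These should give Roth's exponent with polynomial dependence on the height in each fixed degree. We do not use them. Our concern is explicit dependence on all parameters, above all on the degree, and this does not follow from inequalities whose constants depend on $d$ in an unspecified way.

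The paper has three aims.

First, we improve the Main Theorem of \cite{D}. In place of \eqref{eq:dill} we get
\begin{equation}\label{eq:new}
\left|\xi-\frac pq\right|\geq\frac1{|a|^{40d}q^{13}}\qquad(d\geq23,\ |a|\geq(2d)^{10});
\end{equation}
see Corollary \ref{cor:13}. The threshold for $a$ is now polynomial in $d$. The constant is best possible apart from the number $40$, as $p/q=a$ shows. Our limiting exponent, for all of Dill's families, is $6+\sqrt{15}=9.87\ldots$. Moreover the fraction $a$ is the only reason for a constant: by Theorem \ref{thm:only}, for \emph{all} $d\geq3$ and $|a|\geq3$ we have
\[\left|\xi-\frac pq\right|\geq(2q)^{-c(1+\log d/\log|a|)}\qquad(p/q\neq a)\]
with an explicit absolute $c$.

Second, we reach the optimal exponent. Theorem \ref{thm:roth} applies to every family $(t-a)Q(t)+P(t)$ of every degree $d\geq3$. For \eqref{eq:tri} it states that
\[\left|\xi-\frac pq\right|\geq\frac1{|a|^{c}q^{2+\epsilon}}\qquad\bigl(0<\epsilon\leq1,\ c=2^{12}d^7(d!/\epsilon)^2,\ |a|\geq8^c\bigr).\]

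Third, we turn to Diophantine equations. In Dill's bound for the solutions of $x^d-ax^{d-1}y+y^d=m$ the exponent of $|a|$ exceeds $29d$, and we replace it by $94$. He also proved that
\begin{equation}\label{eq:eq}
(x-ay)(x^2+y^2)^{\frac{d-1}2}-y^d=x+y
\end{equation}
has at most $11$ solutions for odd $d\geq25$ and $|a|\geq2^{164d}$, and he predicted that for large $|a|$ only the three or five evident ones exist. We prove this for all odd $d\geq5$, with a threshold for $|a|$ independent of $d$.

Two limitations should be stated. We do not obtain the exponent $2+\epsilon$ in a range such as $|a|\geq d^{c(\epsilon)}$. And when $\theta$ is fixed and the height of the given approximation tends to infinity, our Main Theorem yields Siegel's exponent, as Dill's does, so that in this regime the exponent of \cite{B82} is better.

The Main Theorem is proved with an interpolation determinant in the sense of Laurent \cite{L}. Determinants were used in Thue's method in \cite{BHP} and \cite{Co}. We prove a surjectivity statement in place of a zero estimate, as is also done in \cite{O}; this is what saves a factor $d$ in $\log C$. Its proof adapts the familiar bound for the splitting type of a bundle with a logarithmic connection (see \cite{AB}). The treatment of binomial coefficients is in the spirit of \cite{BV}. Theorem \ref{thm:roth} carries the equivariant method of \cite{BPV} from the projective line to a twisted Galois cover of any genus.

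\section{Preliminaries}

The length $L(F)$ of a polynomial $F$ is the sum of the absolute values of its coefficients. If $F$ is monic, or is a non-zero element of $\Z[t]$, its zeroes have absolute value at most $L(F)$.

Let $\theta$ have the minimal polynomial $a_0\prod_{j=1}^m(t-\theta_j)$ over $\Z$, with $a_0>0$. Its Mahler measure is $M(\theta)=a_0\prod_j\max\{1,|\theta_j|\}$, the $m$-th power of its absolute height. We recall that $M(1/\theta)=M(\theta)$, that $M(\theta)\leq L(F)$ for every non-zero $F\in\Z[t]$ vanishing at $\theta$, and that $a_0^n\prod_j\theta_j^{n_j}$ is an algebraic integer if $0\leq n_j\leq n$ for all $j$. For irrational $\theta$, Liouville's inequality reads
\begin{equation}\label{eq:liouville}
|\theta-p/q|\geq M(\theta)^{-1}(2\max\{|p|,q\})^{-m}.
\end{equation}

For vectors $v_1,\dots,v_l$ in $\C^N$ we write $\|v_1\wedge\dots\wedge v_l\|$ for the Euclidean norm of the vector of their $l\times l$ minors. By the generalized Hadamard inequality, it is at most the product of the corresponding norms for the parts of any partition of $v_1,\dots,v_l$.

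\begin{lem}\label{lem:wedge}
Let $1\leq l\leq N$, $x\in\C$ and $v_i=\bigl(\binom nix^{n-i}\bigr)_{0\leq n<N}$. Then
\[\|v_0\wedge\dots\wedge v_{l-1}\|\leq(1+|x|)^{l(N-l)}.\]
\end{lem}

\begin{proof}
Take as the columns of a matrix the coefficient vectors of the polynomials $(t-x)^i$ ($0\leq i<l$) and $t^j(t-x)^l$ ($0\leq j<N-l$). This matrix is unitriangular, and $v_0,\dots,v_{l-1}$ are the first $l$ rows of its inverse. By Jacobi's theorem on complementary minors, their maximal minors agree up to sign with those of the last $N-l$ columns. Each of these columns has norm at most $(1+|x|)^l$.
\end{proof}

We also need two standard results.

\begin{lem}[Siegel; {\cite[Lemma 2.9.1]{BG}}]\label{lem:siegel}
A system of $m$ homogeneous linear equations in $n>m$ unknowns, with integer coefficients of absolute value at most $B\geq1$, has a non-zero integer solution with entries of absolute value at most $(nB)^{m/(n-m)}$.
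\end{lem}

\begin{lem}[Mason--Stothers; see \cite{M}]\label{lem:mason}
Let $F_1,F_2,F_3\in\C[s]$ be non-zero, coprime and not all constant, with sum $0$. Then the degree of each $F_i$ is less than the number of distinct zeroes of $F_1F_2F_3$.
\end{lem}

\section{Main Theorem}

\begin{main}
Let $d\geq3$, and let $\theta$ be a real irrational algebraic number of degree at most $d$ with $|\theta|<1$ and $M(\theta)\leq M$. Let $e$ be an integer with $1\leq e<d$, and put
\[\delta=\frac d{e+1},\qquad c_e=\frac{e+1}2+\frac3e.\]
Assume that
\[\left|\theta-\frac{p_0}{q_0}\right|\leq\exp(-\lambda)\]
for some integers $p_0$, $q_0\geq1$ and some $\lambda>0$, and that the real numbers $b$ and $u$ satisfy
\[\frac{\delta\log(3q_0)+\log(3M)}{\lambda}\leq b<1,\qquad
u\geq\frac{\delta\log(3M)+\frac d2\log d}{\lambda}.\]
Put $v=1-b$ and
\[\kappa=\kappa(e,b,u)=\frac e{v^2}\left(v+2u+2\sqrt{u(u+bv)}\right).\]
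Then for all integers $p$ and $q\geq1$ we have
\[\left|\theta-\frac pq\right|\geq\frac1{Cq^\kappa},\qquad C=3^\kappa\exp(c_e\kappa\lambda).\]
\end{main}

The condition $|\theta|<1$ is a normalization, since $\theta$ may be replaced by $1/\theta$. The hypothesis can be met as soon as $|\theta-p_0/q_0|<(3q_0)^{-\delta}(3M)^{-1}$, whereas \cite{D} requires at least $|\theta-p_0/q_0|<q_0^{-\delta}(2^dM)^{-2\delta}$. For bounded $e$, the term of order $d^2$ which enters the exponent in \cite{D} has become $\frac d2\log d$. The factor $|\theta-p_0/q_0|^{-d(\kappa-e)}$ of the constant there has become $|\theta-p_0/q_0|^{-c_e\kappa}$.

The proof rests on three lemmata. The first supplies a non-zero determinant.

\begin{lem}\label{lem:interpolation}
Let $m\geq1$. Let $x_0,\dots,x_m$ be distinct complex numbers, and likewise $y_0,\dots,y_m$. Let $k_0,\dots,k_m$ be positive integers with sum $n$, and let $N$ be an integer with
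\[N\geq\left\lfloor\max\left\{\frac n{e+1},k_0,\dots,k_m\right\}+\frac{e(m-1)}2\right\rfloor.\]
Then the $n$ linear forms
\begin{equation}\label{eq:forms}
P\longmapsto\frac{\partial^iP}{\partial x^i}(x_j,y_j)\qquad(0\leq j\leq m,\ 0\leq i<k_j)
\end{equation}
are linearly independent on the space of $P\in\C[x,y]$ with $\deg_xP<N$ and $\deg_yP\leq e$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of polynomials in $y$ of degree at most $e$, and let $\mathcal E\subset\mathcal V[x]$ be the common kernel of the forms \eqref{eq:forms}. It is a free $\C[x]$-module of rank $e+1$. By the Chinese remainder theorem it has codimension $n$.

Choose a basis $P_1,\dots,P_{e+1}$ of $\mathcal E$ whose degrees $n_1\leq\dots\leq n_{e+1}$ in $x$ have the least possible sum. The leading coefficients of the $P_i$ are then linearly independent in $\mathcal V$. Hence $\sum n_i=n$, both sides being the degree of the determinant of the basis. Also
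\begin{equation}\label{eq:degree}
\deg_x\sum_iC_iP_i=\max_i\,(\deg C_i+n_i)\qquad(C_i\in\C[x]).
\end{equation}
If $N\geq n_{e+1}$, the elements of $\mathcal E$ of degree less than $N$ therefore form a space of dimension $(e+1)N-n$, which is the assertion. So it suffices to bound $n_{e+1}$.

Let $r\leq e$ be the largest index with $n_{r+1}-n_r\geq m$, and put $r=0$ if there is none. Let $\mu$ be the mean of $n_{r+1},\dots,n_{e+1}$. Consecutive terms of this sequence differ by at most $m-1$, so
\[n_{e+1}\leq\mu+\frac{e(m-1)}2.\]
If $r=0$, then $\mu=n/(e+1)$ and we are done.

Suppose that $r\geq1$, and put $\Pi=\prod_j(x-x_j)$. The polynomial $\Pi\,\partial P_i/\partial x-n_ix^mP_i$ lies in $\mathcal E$ and has degree at most $n_i+m-1$. For $i\leq r$ it is a combination of $P_1,\dots,P_r$, by \eqref{eq:degree}. Thus the $\C(x)$-span of $P_1,\dots,P_r$ is stable under $\partial/\partial x$. Its reduced echelon basis then has derivative zero, so it is spanned by an $r$-dimensional subspace $\mathcal W$ of $\mathcal V$.

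Now $P_1,\dots,P_r$ is a basis of $\mathcal E\cap\mathcal W[x]$. We compute the codimension of this module in $\mathcal W[x]$ in the same two ways as above. This shows that $n_1+\dots+n_r$ is the sum of those $k_j$ for which $y_j$ is not a common zero of $\mathcal W$. But $\mathcal W$ has at most $e+1-r$ common zeroes. Hence $n_{r+1}+\dots+n_{e+1}\leq(e+1-r)\max k_j$, that is, $\mu\leq\max k_j$.
\end{proof}

Let $\theta_1=\theta,\theta_2,\dots,\theta_m$ be the conjugates of $\theta$, so that $2\leq m\leq d$. Fix $p/q$ with $|\theta-p/q|<1$, and define $\omega>0$ by
\[\left|\theta-\frac pq\right|=\exp(-\omega\lambda).\]
For positive integers $k$ and $l$ put
\[N=\left\lfloor\delta k+l+\frac{e(d-1)}2\right\rfloor.\]
As $\delta\geq1$, Lemma \ref{lem:interpolation} applies to the points $(\theta_j,\theta_j)$ with multiplicity $k$ and the point $(p_0/q_0,p/q)$ with multiplicity $l$. So we can select a row vector $V(x,y)$ of $mk+l$ monomials, of degrees less than $N$ in $x$ and at most $e$ in $y$, with the following property. Write $V_i=\frac1{i!}\partial^iV/\partial x^i$, and let $\Delta(x,y)$ be the determinant with the rows
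\[V_i(\theta_j,\theta_j)\quad(1\leq j\leq m,\ 0\leq i<k),\qquad V_i(x,y)\quad(0\leq i<l).\]
Then $\Delta(p_0/q_0,p/q)\neq0$.

\begin{lem}\label{lem:vanishing}
Every monomial $X^iY^j$ occurring in $\Delta(\theta+X,\theta+Y)$ satisfies
\[i+\omega j\geq G:=kl-\tfrac14(k+l-\omega)^2.\]
\end{lem}

\begin{proof}
The last $l$ rows have the form
\[V_i(\theta+X,\theta+Y)=\sum_{n\geq i}\binom niX^{n-i}V_n(\theta,\theta)+YW_i(X,Y)\]
with vectors $W_i$ of polynomials. Expand $\Delta$ by multilinearity, and consider a non-zero term in which exactly $h$ rows are of the type $YW_i$. In the other $l-h$ rows the indices $n$ must be distinct. They must also be at least $k$, because $V_0(\theta,\theta),\dots,V_{k-1}(\theta,\theta)$ are rows already. The corresponding indices $i$ are distinct and less than $l$. So the term is divisible by $Y^h$ and by $X$ to a power at least
\[\sum_{n=k}^{k+l-h-1}n-\sum_{i=h}^{l-1}i=(k-h)(l-h).\]
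Finally, $(k-h)(l-h)+\omega h\geq G$ for every real $h$.
\end{proof}

\begin{lem}\label{lem:inequality}
Put $E=e(e+1)$. For all positive integers $k$ and $l$ we have
\[vk\leq\frac{(k+l-\omega)^2}{4l}+\frac{uk(k+E)}l+\frac{bE}2+\frac{e\log(3q)}\lambda.\]
\end{lem}

\begin{proof}
We first bound $\Delta(x,y)$ for complex $x$ and $y$. Restoring the monomials which were not selected can only increase the norms below. The last $l$ rows then become the tensor products of the vectors of Lemma \ref{lem:wedge} with $(1,y,\dots,y^e)$. So their exterior product has norm at most
\[(1+|x|)^{l(N-l)}(1+|y|)^{el}.\]
Next,
\[\sum_{n<N}\binom ni=\binom N{i+1}\leq d^{i+1}\left(1+\frac1d\right)^N\leq d^{i+1}3^{N/d}.\]
Hence the row $V_i(\theta_j,\theta_j)$ has norm at most $d^{i+3/2}3^{N/d}\max\{1,|\theta_j|\}^{N+e}$. With $a_0$ as in Section 2, Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
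a_0^{k(N+e)}|\Delta(x,y)|\leq d^{\frac d2k(k+2)}(3M)^{k(N+e)}(1+|x|)^{l(N-l)}(1+|y|)^{el}.
\end{equation}
In particular $\Delta$ has degree at most $l(N-l)$ in $x$ and at most $el$ in $y$. Its coefficients are integer polynomials in $\theta_1,\dots,\theta_m$, of degree at most $k(N+e)$ in each. Therefore
\[a_0^{k(N+e)}q_0^{l(N-l)}q^{el}\Delta\left(\frac{p_0}{q_0},\frac pq\right)\]
is a non-zero algebraic integer. Conjugation permutes the rows of the determinant, so it changes this number at most by a sign. Its absolute value is thus at least $1$.

Put $X_0=p_0/q_0-\theta$ and $Y_0=p/q-\theta$. By Lemma \ref{lem:vanishing}, the function
\[\varphi(z)=\exp(Gz)\,\Delta\bigl(\theta+X_0\exp(\lambda-z),\,\theta+Y_0\exp(\omega(\lambda-z))\bigr)\]
is a finite linear combination of functions $\exp(-\mu z)$ with $\mu\geq0$. It is bounded for $\operatorname{Re}z\geq0$, so $|\varphi(\lambda)|$ is at most the supremum of $|\varphi|$ on the imaginary axis. There both arguments of $\Delta$ have absolute value at most $2$. Combining \eqref{eq:hadamard} with the lower bound, we obtain
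\[G\lambda\leq\tfrac d2k(k+2)\log d+k(N+e)\log(3M)+l(N-l)\log(3q_0)+el\log(3q).\]

Since $\delta E=ed$, we have $N+e\leq\delta(k+E)+l$ and $N-l\leq\delta(k+E/2)$. Also $E\geq2$. The conditions on $b$ and $u$ now give
\[G\leq uk(k+E)+bl\left(k+\frac E2\right)+\frac{el\log(3q)}\lambda,\]
and the lemma follows on dividing by $l$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume that $|\theta-p/q|<1$. Put
\[r=\sqrt{u(u+bv)},\qquad S=v+2u+2r,\]
\[\alpha=\frac{v(u+r)}{rS},\qquad\beta=\frac ur,\qquad w=\frac{uv^2}{rS}.\]
From $b+v=1$ and the definition of $r$ one verifies that
\begin{gather*}
\alpha+\beta-1=2w,\qquad v\beta=w+2u\alpha,\qquad w^2+u\alpha^2=\beta w,\\
v\alpha-w=\frac w\beta=\frac e\kappa\leq1.
\end{gather*}
We claim that
\begin{equation}\label{eq:claim}
\frac{e\omega}\kappa\leq\frac E2+3+\frac{e\log(3q)}\lambda.
\end{equation}
If $\alpha\omega<1$, this is clear from $e/\kappa\leq\alpha$. Otherwise we take $k=\lfloor\alpha\omega\rfloor$ and $l=\lceil\beta\omega\rceil$. Then $|k+l-\omega|\leq2w\omega+1$ and $l\geq\max\{1,\beta\omega\}$. So Lemma \ref{lem:inequality} gives
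\begin{align*}
v\alpha\omega-1&\leq\frac{w^2\omega}\beta+\frac w\beta+\frac14+\frac{u\alpha^2\omega}\beta+\frac{u\alpha E}\beta+\frac{bE}2+\frac{e\log(3q)}\lambda\\
&\leq w\omega+\frac54+\frac{vE}2+\frac{bE}2+\frac{e\log(3q)}\lambda.
\end{align*}
This proves \eqref{eq:claim}. Multiplying it by $\kappa\lambda/e$, we get $\omega\lambda\leq\kappa(c_e\lambda+\log(3q))$, as required.
\end{proof}

\section{Examples}

Let $d\geq3$. Let $Q\in\Z[t]$ be monic of degree $d-1$, and let $P\in\Z[t]$ be non-zero of degree $d_0\leq d-2$. We put
\[A(t)=(t-a)Q(t)+P(t),\qquad L=L(P)+L(Q).\]

\begin{lem}\label{lem:root}
For every complex $a$ with $|a|\geq4dL$, the polynomial $A$ has exactly one zero $\xi$ with $|\xi-a|<1$, and it is simple. If $a$ is an integer, then $\xi$ is real and irrational, and
\[3M(\xi)\leq4L|a|,\qquad\left|\frac1\xi-\frac1a\right|\leq|a|^{-(d-d_0)}.\]
\end{lem}

\begin{proof}
For $|t|>2L$ we have $|Q(t)|\geq\frac12|t|^{d-1}$, and so
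\begin{equation}\label{eq:PQ}
0<|P(t)/Q(t)|\leq2L|t|^{-(d-d_0-1)}<1.
\end{equation}
Rouch\'e's theorem gives the first assertion, and $\xi\neq a$. For $a\in\Z$, the zero $\xi$ is real by uniqueness. It is irrational because it is an algebraic integer with $0<|\xi-a|<1$. Further, $M(\xi)\leq L(A)\leq(|a|+1)L$. Finally \eqref{eq:PQ} gives $|1/\xi-1/a|\leq2L|a|^{-1}|\xi|^{-(d-d_0)}$, and $|a/\xi|^{d-d_0}\leq(1-1/|a|)^{-d}\leq2$.
\end{proof}

\begin{thm}\label{thm:family}
Let $a$ be an integer with $|a|\geq4dL$, let $1\leq e<d$, and put $\delta=d/(e+1)$. Suppose that
\[\frac{\delta\log(3|a|)+\log(4L|a|)}{(d-d_0)\log|a|}\leq b<1,\qquad
u\geq\frac{\delta\log(4L|a|)+\frac d2\log d}{(d-d_0)\log|a|}.\]
Then for all integers $p$ and $q\geq1$ we have
\[\left|\xi-\frac pq\right|\geq\left(4|a|^{c_ed+1}q\right)^{-\kappa(e,b,u)}.\]
\end{thm}

\begin{proof}
We may assume that $|\xi-p/q|<1$. Then $q\leq|p|\leq\frac43|a|q$ and $|\xi-p/q|\geq|1/\xi-q/p|$. Apply the Main Theorem with $\theta=1/\xi$, $p_0/q_0=1/a$ and $\lambda=(d-d_0)\log|a|$.
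\end{proof}

Take $e=2$, and let $1/d$, $d_0/d$ and $\log(dL)/\log|a|$ tend to $0$. Then $b$ and $u$ may tend to $1/3$, and the exponent tends to
\[\kappa(2,\tfrac13,\tfrac13)=6+\sqrt{15}=9.872\ldots.\]
If $d_0/d$ merely stays bounded away from $1$, a larger fixed $e$ keeps the exponent bounded.

\begin{cor}\label{cor:13}
Suppose that $P$ is constant, $d\geq23$ and $|a|\geq(dL)^{10}$. Then for all integers $p$ and $q\geq1$ we have
\[\left|\xi-\frac pq\right|\geq\frac1{|a|^{40d}q^{13}}.\]
\end{cor}

\begin{proof}
Take $e=2$, so that $c_e=3$. Since $L\geq2$, we have $\log|a|>38.2$ and $(4L)^{1/3}\leq(2L)^{1/2}$. The two fractions in Theorem \ref{thm:family} are therefore at most
\[\frac13+\frac{\log3}{3\cdot38.2}+\frac{1.1}{23}<0.391,\qquad\frac13+\frac1{20}+\frac{\log2}{2\cdot38.2}<0.393.\]
Now $\kappa(2,0.391,0.393)<12.9$ and $(4|a|^{3d+1})^{13}\leq|a|^{40d}$.
\end{proof}

For \eqref{eq:tri} we have $L=2$, which gives \eqref{eq:new}. The next result has no constant, and it also covers small $a$.

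\begin{thm}\label{thm:only}
Let $d\geq3$, and let $\xi$ be any real irrational algebraic number of degree at most $d$ with $M(\xi)\leq M$. Suppose that $|\xi-a|\leq|a|^{-\gamma d}$, where $a$ is an integer with $|a|\geq3$ and $0<\gamma\leq1$. Then for all integers $p$ and $q\geq1$ with $p/q\neq a$ we have
\[\left|\xi-\frac pq\right|\geq(2q)^{-400\sigma/\gamma^3},\qquad\sigma=\frac{\log(dM)}{\log|a|}.\]
\end{thm}

For \eqref{eq:tri} with $|a|\geq3$ we have $|\xi-a|\leq(|a|-1)^{1-d}$. So we can take $\gamma=2/5$ and $M=|a|+2$, which gives the statement in the introduction.

\begin{proof}
As $M\geq|\xi|>|a|-1$, we have $\sigma\geq1$. We may assume that $|\xi-p/q|<1/(2q)$. Since $|p/q-a|\geq1/q$, it follows that
\begin{equation}\label{eq:gap}
|a|^{\gamma d}<2q.
\end{equation}
Also $q\leq|p|\leq\frac32|a|q$, so that $3|p|\leq2q|a|^2$.

If $\gamma d<10\sigma$, then \eqref{eq:liouville} and \eqref{eq:gap} give
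\[|\xi-p/q|\geq|a|^{-\sigma-2d}(2q)^{-d}\geq(2q)^{-13\sigma/\gamma}.\]

Suppose that $\gamma d\geq10\sigma$. We apply the Main Theorem with $\theta=1/\xi$, $p_0/q_0=1/a$, $\lambda=\gamma d\log|a|$ and $e=\lceil5/\gamma\rceil-1$. Here $4\leq e<5/\gamma<d$ and $\delta\leq\gamma d/5$. Moreover $\log(3|a|)\leq2\log|a|$, while $\log(3M)$ and $\log d$ are at most $\sigma\log|a|$. So $b=1/2$ and $u=0.7\sigma/\gamma$ are admissible, and
\[\kappa\leq e(3+16u)\leq\frac{71\sigma}{\gamma^2},\qquad c_e\leq\frac5{2\gamma}+\frac54.\]
By \eqref{eq:gap} we have $3|p|\exp(c_e\lambda)\leq(2q)^{6/5+c_e}\leq(2q)^{5/\gamma}$. Hence
\[|\xi-p/q|\geq|1/\xi-q/p|\geq(2q)^{-355\sigma/\gamma^3}.\qedhere\]
\end{proof}

\section{Examples II}

The exponent in Theorem \ref{thm:family} stays away from $2$ because the points $(\theta_j,\theta_j)$ move with $a$, which keeps $u$ away from $0$. We now interpolate in the parameter itself. We keep the notation $A$, $L$, $\xi$ of Lemma \ref{lem:root}.

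\begin{thm}\label{thm:roth}
Suppose that $P$ and $Q$ are coprime. Let $0<\epsilon\leq1$ and $c=2^{12}d^7(d!/\epsilon)^2$, and let $a$ be an integer with $|a|\geq(4L)^c$. Then for all integers $p$ and $q\geq1$ we have
\[\left|\xi-\frac pq\right|\geq\frac1{|a|^cq^{2+\epsilon}}.\]
\end{thm}

Throughout the proof we put
\[\nu=\frac{d(d-1)}2,\qquad B=(4L)^{d^2},\qquad h=d^2d!,\qquad k=\left\lceil\frac{21h}\epsilon\right\rceil.\]
Then $8k^2d^3\leq c$ and $|a|\geq B^{12k^2}$.

The polynomial $\mathcal A(s,t)=(t-s)Q(t)+P(t)$ is monic in $t$. It is absolutely irreducible, being linear in $s$ with coprime coefficients. For $|s|\geq1$ its zeroes have absolute value at most $2L|s|$, so its discriminant $\mathcal D\in\Z[s]$ satisfies $|\mathcal D(s)|\leq(4L|s|)^{2\nu}$. Hence $\deg\mathcal D\leq2\nu$, all zeroes of $\mathcal D$ lie in $|s|<B$, and the integer $D=\mathcal D(a)$ satisfies $0<|D|\leq|a|^{d^2}$.

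The zeroes $\xi_1=\xi,\xi_2,\dots,\xi_d$ of $A$ are thus distinct. They are also irrational. Indeed, a rational zero would be an integer $t$ with $Q(t)\neq0$ and $P(t)/Q(t)=a-t$. Then $|t|\leq2L$ by \eqref{eq:PQ}, and so $|a|\leq|t|+|P(t)|<B$.

Let $f_1,\dots,f_d\in\Qb[[s-a]]$ be the zeroes of $\mathcal A$ with $f_j(a)=\xi_j$. Substitute $s=a+D^2x$ and $t=\xi_j+Dy$ in $\mathcal A=0$, and divide by $DA'(\xi_j)$. As $A'(\xi_j)$ divides $D$, we obtain an equation $y=R(x,y)$, where $R$ has algebraic integer coefficients and lies in the ideal $(x,y^2)$. Therefore
\begin{equation}\label{eq:eisenstein}
\text{the series $f_j(a+D^2x)$ have algebraic integer coefficients.}
\end{equation}

The group $\Gamma=\operatorname{Gal}(\Qb/\Q)$ acts on the coefficients of power series, and it permutes the $f_j$ as it permutes the $\xi_j$. So the series
\[\psi_i=\sum_{j=1}^d\xi_j^if_j\qquad(0\leq i<d)\]
lie in $\Q[[s-a]]$. The field $\mathcal K=\Qb(s,f_1,\dots,f_d)$ has some degree $g\leq d!$ over $\Qb(s)$. It is spanned by the monomials $\prod f_j^{n_j}$ with $n_j\leq d-j$, and the $f_j$ are $\Qb$-linear combinations of the $\psi_i$. So $\mathcal K$ has a basis $\phi_1,\dots,\phi_g$ consisting of monomials of degree at most $\nu$ in the $\psi_i$. For $|s|\geq1$, all branches of these functions satisfy
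\begin{equation}\label{eq:phi}
|\psi_i|\leq d(2L|a|)^{d-1}2L|s|\leq|a|^d|s|,\qquad|\phi_m|\leq(|a|^d|s|)^\nu.
\end{equation}

At infinity the zeroes of $\mathcal A$ are Puiseux series in $1/s$, convergent for $|s|\geq B$. We write $\deg$ for the largest exponent of $s$ in such a series. We have $s^{-d}\mathcal A(s,sy)\equiv(y-1)y^{d-1}$ modulo $1/s$. By Hensel's lemma, one zero $f$ lies in $s+\Z[[1/s]]$, and the others have degree less than $1$. By Lemma \ref{lem:root}, $f(a)=\xi$.

Let $\iota$ run over the $g$ embeddings of $\mathcal K$ over $\Qb(s)$ into the field of Puiseux series in $1/s$. For each $\iota$ there is exactly one $j$ with $\iota(f_j)=f$, and we put $\xi_\iota=\xi_j$.

\begin{lem}\label{lem:trace}
For $\phi\in\Z[\psi_0,\dots,\psi_{d-1}]$ and $i\in\{0,1\}$, the series
\[\tau_i(\phi)=\sum_\iota\xi_\iota^i\,\iota(\phi)\]
lies in $\Z((1/s))$.
\end{lem}

\begin{proof}
The automorphisms of $\iota(\mathcal K)$ over $\Qb(s,f)$ permute the embeddings without changing $\xi_\iota$. So $\tau_i(\phi)\in\Qb(s,f)$. An element $\sigma\in\Gamma$ permutes the embeddings by $\iota\mapsto\iota'=\sigma\iota\sigma^{-1}$. As $\sigma$ fixes $f$ and $\phi$, we have $\xi_{\iota'}=\sigma(\xi_\iota)$ and $\iota'(\phi)=\sigma(\iota(\phi))$. Thus $\tau_i(\phi)$ lies in $\Q(s,f)$, and hence in the field of fractions of $\Z((1/s))$. It is integral over $\Z[s]$, and $\Z((1/s))$ is factorial, so the lemma follows.
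\end{proof}

\begin{lem}\label{lem:pade}
Let $K\geq4kd^3$ be an integer and $N=kK$. There are functions
\[U_i=\sum_{m=1}^g\sum_{n=0}^{N-1}c_{imn}s^n\phi_m\qquad(i=0,1),\]
with integers $c_{imn}$ of absolute value at most $|a|^{2K}$, such that
\begin{enumerate}
\item[(a)] $R_\iota=\iota(U_0)+\xi_\iota\,\iota(U_1)$ has degree at most $2K-N$ for every $\iota$;
\item[(b)] $W=U_0U_1'-U_0'U_1$ has order less than $3gK$ at $s=a$.
\end{enumerate}
\end{lem}

\begin{proof}
We require each of the $g$ series
\[\sum_\iota R_\iota\,\iota(\phi_{m'})=\sum_{i,m,n}c_{imn}s^n\tau_i(\phi_m\phi_{m'})\qquad(1\leq m'\leq g)\]
to have degree at most $K-N$. Their degrees are less than $N+2\nu$ in any case. So we have at most $g(2N-K/2)$ linear equations in $2gN$ unknowns, with integer coefficients by Lemma \ref{lem:trace}. By \eqref{eq:phi} and Cauchy's inequality on $|s|=B$, these coefficients have absolute value at most
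\[2gL|a|(|a|^dB)^{2\nu}B^{2N}\leq|a|^{d^3}B^{2N}.\]
Lemma \ref{lem:siegel} gives a non-zero solution bounded by
\[(|a|^{d^3}B^{3N})^{4k}=|a|^{4kd^3}B^{12k^2K}\leq|a|^{2K}.\]
The matrix $(\iota(\phi_{m'}))$ has entries of degree at most $\nu$, and the square of its determinant is a non-zero polynomial in $s$. By Cramer's rule, $\deg R_\iota\leq K-N+g\nu\leq2K-N$. This is (a).

Suppose that $W=0$. As the $U_i$ lie in $\Q[[s-a]]$, both are rational multiples of one of them, say $U\neq0$. The $\xi_\iota$ are irrational, so (a) shows that every $\iota(U)$ has negative degree. This is impossible, because $\prod_\iota\iota(U)$ is a non-zero polynomial. Hence $W\neq0$.

We have $\iota(W)=R_\iota\,\iota(U_1)'-R_\iota'\,\iota(U_1)$, which has degree less than $2K+\nu$. Since $f_j'=Q(f_j)/\frac{\partial\mathcal A}{\partial t}(s,f_j)$, the function $\mathcal DW$ and all its conjugates over $\Qb(s)$ lie in $\Qb[s,f_1,\dots,f_d]\subset\Qb[[s-a]]$. Their product is a non-zero polynomial of degree less than $g(2K+3\nu)\leq3gK$. This proves (b).
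\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roth}]
Let $K$ be the least integer with $K\geq4kd^3$ and $|a|^{(k-7h)K}\geq q$. With the functions of Lemma \ref{lem:pade} put $V=qU_0+pU_1$. Since $qW=VU_1'-V'U_1$, the coefficient $\eta\in\Q$ of $(s-a)^l$ in $V$ is non-zero for some $l\leq3gK$. By \eqref{eq:eisenstein} the number $D^{2l}\eta$ is an integer, so $|\eta|\geq|a|^{-6hK}$.

Fix a determination of the roots of $s$ on the disc $|s-a|\leq1$. Each $f_j$ is there the sum of one of the Puiseux series, and this defines an embedding $\iota$. As $f(a)=\xi$, we have $\iota(f_1)=f$. So $R_\iota=U_0+\xi U_1$ on the disc.

On $|s|=B$ every branch of $R_\iota$ is bounded by
\[4L|a|\,gN|a|^{2K}B^N(|a|^dB)^\nu\leq|a|^{2K+d^3}B^{2N}.\]
We apply the maximum principle to $s^{N-2K}R_\iota$, which is a power series in a root of $1/s$. On the disc this gives
\[|U_0+\xi U_1|\leq|a|^{2K+d^3}B^{2N}(2B/|a|)^{N-2K}\leq|a|^{6K-N}.\]
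There we also have
\[|U_1|\leq gN|a|^{2K}(2|a|)^N(2|a|^{d+1})^\nu\leq|a|^{N+4K}.\]
Now $V=q(U_0+\xi U_1)-(q\xi-p)U_1$, so Cauchy's inequality yields
\[|a|^{-6hK}\leq q|a|^{(6-k)K}+|q\xi-p|\,|a|^{(k+4)K}.\]
By the choice of $K$, the first term on the right is at most half of the left-hand side. Hence $|q\xi-p|\geq|a|^{-(k+7h)K}$.

If $K=4kd^3$, this is at least $|a|^{-c}$. Otherwise $|a|^{(k-7h)(K-1)}<q$. As $k+7h\leq(1+\epsilon)(k-7h)$, we then get $|q\xi-p|\geq|a|^{-2k}q^{-1-\epsilon}$.
\end{proof}

\section{Applications}

For odd $d\geq23$ and $a\leq-2^{1196d}$, Dill \cite{D} bounded the solutions of the following equation by $(|a|^{29d^2}|m|)^{1/(d-22.99)}$. Some power of $|a|$ is needed, in view of the solution $(a,1)$ for $m=1$. We show that an absolute power suffices.

\begin{thm}
Let $d\geq23$ be odd, and let $a\leq-(2d)^{10}$ and $m$ be integers. Every solution in integers of $x^d-ax^{d-1}y+y^d=m$ satisfies
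\[\max\{|x|,|y|\}\leq|a|^{94}|m|^{\frac1{d-13}}.\]
\end{thm}

\begin{proof}
If $|x|\geq3|ay|$, then $|m|\geq\frac12|x|^d$ and we are done. So assume that $|x|<3|ay|$. The polynomial $A(t)=t^{d-1}(t-a)+1$ satisfies $A(t)\geq1$ for $t\geq a$ and $A'(t)\geq1$ for $t\leq a$. Hence $|A(t)|\geq\min\{1,|t-\xi|\}$ for all real $t$. By Corollary \ref{cor:13},
\[|m|=|y|^d|A(x/y)|\geq|a|^{-40d}|y|^{d-13}.\]
The theorem follows, since $40d/(d-13)\leq92$.
\end{proof}

\section{Applications II}

\begin{thm}
There is an effectively computable absolute constant $a_1$ with the following property. Let $d\geq5$ be odd and let $a$ be an integer with $|a|\geq a_1$. Then the only solutions in integers of \eqref{eq:eq} are $(0,0)$ and $(\pm1,0)$, together with $\pm(ab,b)$ if $a=-b^{d-1}-1$ for a positive integer $b$.
\end{thm}

\begin{proof}
The listed solutions are exactly those with $y=0$ or $x=ay$. Suppose that there is another. After a change of sign we have $y\geq1$. Put $n=(d-1)/2$, $t_0=x/y\neq a$ and $G(t)=t-a-(t^2+1)^{-n}$. The equation becomes
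\[G(t_0)=\frac{t_0+1}{(t_0^2+1)^ny^{d-1}}.\]
Hence $|t_0-a|\leq(|t_0|+2)/(t_0^2+1)\leq3$. For $|a|\geq10$ this gives $|t_0|\geq7$, and then $|t_0-a|<1$. On $[a-1,a+1]$ we have $G'\geq\frac12$. Also $G$ has a zero $\xi$ in $(a,a+1)$, which is an algebraic integer and so irrational. Therefore
\begin{equation}\label{eq:close}
\left|\xi-\frac xy\right|\leq\frac4{(|a|-1)^{d-2}y^{d-1}}<(2y)^{-(d-1)}.
\end{equation}

We first treat large $d$. Theorem \ref{thm:only} applies with $\gamma=\frac12$ and $M=2^d|a|$. If $|a|\geq4^{6400}$, its exponent is at most $3200+d/2$. This contradicts \eqref{eq:close} for $d\geq6402$.

Only finitely many $d$ remain. So from now on all constants, including the lower bound for $|a|$, may depend effectively on $d$. Theorem \ref{thm:roth} with $\epsilon=1$ and \eqref{eq:close} give $y\leq|a|^c$.

Let $f=s+s^{1-d}+\cdots$ be the series of Section 5, so that $f(a)=\xi$. Write the convergents of its continued fraction in $\Q((1/s))$ as $X_j/Y_j$, with $X_j,Y_j\in\Z[s]$ coprime over $\Q$, and put $n_j=\deg Y_j$. Then $X_0/Y_0=s$, $0=n_0<n_1<\cdots$ and $\deg(Y_jf-X_j)=-n_{j+1}$. Fix $J$ with $n_{J+1}>c$. There is a constant $0<c_1\leq1$ such that for large $|a|$
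\[|Y_j(a)\xi-X_j(a)|\leq\frac{|a|^{-n_{j+1}}}{2c_1}\qquad(0\leq j\leq J).\]
For large $|a|$ we can choose $j\leq J$ with $c_1|a|^{n_j}\leq y<c_1|a|^{n_{j+1}}$. By \eqref{eq:close},
\[|xY_j(a)-yX_j(a)|\leq|Y_j(a)|\,|x-\xi y|+\tfrac12<1.\]
Hence $x/y=X_j(a)/Y_j(a)$, and $j\geq1$ because $x\neq ay$. Using \eqref{eq:close} again, we get
\[|a|^{-n_j-n_{j+1}}\ll\left|\xi-\frac xy\right|\ll|a|^{-(d-2)-(d-1)n_j}.\]
For large $|a|$ this forces $n_{j+1}\geq(d-2)(n_j+1)$.

Now consider the non-zero polynomial
\[F=(X_j-sY_j)(X_j^2+Y_j^2)^n-Y_j^d.\]
It is the product of $X_j-\tilde fY_j$ over the zeroes $\tilde f$ of $\mathcal A$. For $\tilde f\neq f$ the factor has degree $n_j+1$, so
\[\deg F=(d-1)(n_j+1)-n_{j+1}\leq n_j+1.\]
The non-zero polynomial $X_j-sY_j=(f-s)Y_j-(Y_jf-X_j)$ has degree $n_j-d+1$. The two terms of $F$ are coprime, and Lemma \ref{lem:mason} gives
\[dn_j<(n_j-d+1)+2(n_j+1)+n_j+(n_j+1)=5n_j+4-d.\]
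This is false for $d\geq5$, which completes the proof.
\end{proof}

\end{document}
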